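# Infinite motion beyond local compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a closed permutation group of countable degree in which every nonidentity element moves infinitely many points. We prove that either a generic subset has trivial stabiliser in $G$, or a closed subgroup of $G$ maps continuously onto the infinite symmetric group. This extends the infinite motion theorem from locally compact groups to the largest class, closed under closed subgroups and quotients, for which it can hold. The proof does not use the classification of finite simple groups. In particular, it gives a classification-free proof of Tucker's Infinite Motion Conjecture.

## 1. Introduction

Throughout, $X$ is a countably infinite set, and $\mathrm{Sym}(X)$ has the topology of pointwise convergence. A group $G\le \mathrm{Sym}(X)$ has *infinite motion* if each of its nonidentity elements moves infinitely many points. A colouring is *asymmetric*, or *distinguishing*, if no nonidentity element of $G$ preserves it.

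### Previous results

Imrich, Smith, Tucker and Watkins [9] proved that countable groups with infinite motion have asymmetric 2-colourings. They deduced the same for countably infinite closed groups whose point stabilisers have finite orbits. They conjectured it for all closed groups with infinite motion whose point stabilisers have finite orbits. The strongest subsequent results are these.

* Babai [3] proved Tucker's conjecture, which is the case of automorphism groups of connected locally finite graphs. He derived it from a theorem on inverse limits of finite permutation groups.
* Lehner [11] extended this to all closed **locally compact** groups with infinite motion, settling the conjecture of [9].
* Lei, Wang and Zhao [12, Theorem 1.2] showed that these locally compact groups have $2^{\aleph_0}$ inequivalent asymmetric colourings from arbitrary two-element lists. Here $c$ and $d$ are *equivalent* if $c=d\circ g$ for some $g\in G$.

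All three rest on Babai's theorem, whose proof uses the classification of finite simple groups (CFSG). Babai raised the problem of removing this dependence.

### New results

A topological group $G$ *involves* $H$ if some closed subgroup of $G$ has a continuous homomorphism onto $H$. Put $S_\infty=\mathrm{Sym}(\mathbb N)$.

**Theorem A.** *Let $G\le\mathrm{Sym}(X)$ be a closed group with infinite motion that does not involve $S_\infty$. Assign a two-element list $L(x)$ to each $x\in X$. Then the asymmetric colourings form a comeagre subset of $\prod_{x\in X}L(x)$, and $2^{\aleph_0}$ of them are pairwise inequivalent. In particular, $G$ has an asymmetric 2-colouring.*

**Corollary B.** *The conclusion holds for a closed group $G$ with infinite motion in each of the following cases:*

1. *$G$ is locally compact;*
2. *$G$ has a compatible complete left-invariant metric;*
3. *$G$ has no free subgroup of rank two, for instance if $G$ is solvable, is torsion, or satisfies a nontrivial law.*

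*Proof.* In case 1, $G$ is $\sigma$-compact. This property, and those in cases 2 and 3, pass to closed subgroups and Polish quotients, and they fail for $S_\infty$. For case 2 see [8, §2.2]. ∎

Case 1 recovers the three results listed above, now without CFSG. The other cases go beyond them. For example, the automorphism group of the lexicographic order on $\mathbb Z^2$ is metabelian and has infinite motion, but is not locally compact. There are also groups not involving $S_\infty$ that have no compatible complete left-invariant metric [1].

The hypothesis of Theorem A is optimal in the following sense.

**Corollary C.** *For a closed group $G\le \mathrm{Sym}(X)$, the following are equivalent:*

1. *$G$ does not involve $S_\infty$;*
2. *every closed $H\le\mathrm{Sym}(X)$ with infinite motion that is involved in $G$ has an asymmetric 2-colouring;*
3. *every such $H$ has an asymmetric colouring with finitely many colours.*

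*Proof.* Involvement is transitive, so Theorem A gives $1\Rightarrow2$. Clearly $2\Rightarrow3$. If $G$ involves $S_\infty$, it involves the closed group $\mathrm{Aut}(\mathbb Q,<)$. That group has infinite motion but no asymmetric colouring with finitely many colours [13]. ∎

We also give a short proof of the Cameron–Neumann–Saxl theorem [6], which says that large primitive groups not containing the alternating group have asymmetric 2-colourings. Question 1 of [9] asked for an elementary proof of this, perhaps based on motion. A CFSG-free proof is known through the structure theory of Sun and Wilmes [16]; see [3, 15]. Proposition 2.1 replaces that theory by a counting argument.

### Plan and notation

Sections 2 and 3 concern finite groups. Section 4 shows that the stabilisers of generic colourings lie in one closed subgroup with a strong orbit-equivalence property, which we call blindness. Sections 5 and 6 show that this subgroup is trivial under the hypotheses of Theorem A.

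We write $G_Y$ and $G_{(Y)}$ for the setwise and pointwise stabilisers of $Y$, and $G_c$ for the stabiliser of a colouring $c$. If $Y$ is invariant, $G^Y$ is the group induced on it. A block may be a singleton or the whole domain.

We use the following published facts, none of which depends on CFSG.

**(F1)** (Babai [2]; see [7, §5.3].) Let $P$ be primitive of degree $n$ and not 2-transitive. For $x\ne y$, let $\Delta(x,y)$ be the set of points $z$ such that $x$ and $y$ lie in different $P_z$-orbits. Then $|\Delta(x,y)|\ge(\sqrt n-1)/2$.

**(F2)** (Bochert, and Pyber [14]; see [7, §§5.4, 5.6].) There are constants $c_1,c_2>0$ such that every 2-transitive group of degree $n$ not containing $\mathrm{Alt}(n)$ has order at most $\exp(c_2\ln^3n)$, and its nonidentity elements move at least $c_1n$ points.

**(F3)** (Neumann's separation lemma; see [4].) If $T$ and $D$ are finite and every point of $T$ has an infinite $U$-orbit, then $uT\cap D=\emptyset$ for some $u\in U$.

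**(F4)** (Mycielski; see [10, Theorem 19.1].) If $Z$ is a nonempty perfect Polish space and $R\subseteq Z^2$ is comeagre, there is a Cantor set in $Z$ all of whose pairs of distinct points lie in $R$.

## 2. Primitive groups

**Proposition 2.1.** *Let $P$ be primitive of degree $n\ge3$ and not 2-transitive, and put $\delta=(\sqrt n-1)/2$. Every nonidentity element moves at least $\delta$ points. For each $s\geq 1$, at most $\exp(6s\ln^2n/\delta)$ elements move exactly $s$ points.*

*Proof.* Let $g$ have support $S$ of size $s$. If $gx\ne x$, then
$$\Delta(x,gx)\subseteq S, \tag{1}$$
since $g\in P_z$ for $z\notin S$. Thus $s\ge\delta$ by (F1).

Put $r=\lceil 2(s/\delta)\ln n\rceil\le3(s/\delta)\ln n$. A uniformly random sequence of $r$ points of $S$ misses a given set $\Delta(x,y)\subseteq S$ with probability at most $(1-\delta/s)^r\le n^{-2}$. There are fewer than $n^2$ such sets. So we can choose $z_1,\dots,z_r\in S$ meeting every $\Delta(x,y)$ that is contained in $S$. Encode $g$ by the sequence $(z_i,g^{-1}z_i)_{i\le r}$.

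Suppose $g$ and $h$ have the same code. Then $hg^{-1}$ fixes each $z_i$ and maps $gx$ to $hx$. Hence, whenever $gx\ne hx$, the set $\Delta(gx,hx)$ contains no $z_i$. It is therefore contained in neither $\operatorname{supp}g$ nor $\operatorname{supp}h$.

By (1), it follows that no point is fixed by exactly one of $g,h$. So they have the same support $S$. Now $hg^{-1}$ fixes every point outside $S$, so $gx\ne hx$ would give $\Delta(gx,hx)\subseteq S$. Therefore $g=h$. There are at most $n^{2r}$ codes, which gives the bound. ∎

**Corollary 2.2** (cf. [5, 6])**.** *For each $k$ there is $n(k)$ such that every primitive group of degree $n\ge n(k)$ not containing $\mathrm{Alt}(n)$ has subsets of $k$ different sizes with trivial stabiliser.*

*Proof.* A uniformly random subset has nontrivial stabiliser with probability at most
$$\sum_{g\ne1}2^{-|\operatorname{supp}g|/2}.$$
For 2-transitive groups this tends to zero uniformly as $n\to\infty$, by (F2). For the other groups, Proposition 2.1 bounds it by $\sum_{s\ge\delta}2^{-s/4}$ when $n$ is large, and this also tends to zero. On the other hand, a random subset has any prescribed size with probability $O(n^{-1/2})$. ∎

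## 3. A theorem on classes of finite groups

In this section all groups and permutation domains are finite. A *pseudovariety* is a nonempty class of groups closed under subgroups, homomorphic images and finite direct products. A permutation group belongs to a class if its abstract isomorphism type does.

Call a nonabelian simple group $Q$ *hidden* if there are a permutation group $P$ on a set $\Omega$ and a homomorphism $\varphi:P\to Q$ such that $\varphi(P_Y)=Q$ for every $Y\subseteq\Omega$.

**Theorem 3.1.** *Let $\mathcal C$ be a class of finite groups closed under subgroups and homomorphic images. Suppose that:*

* **(H1)** *every nonabelian simple group in $\mathcal C$ is hidden;*
* **(H2)** *if $\mathcal F$ is a pseudovariety and every permutation group in $\mathcal C$ has a set stabiliser in $\mathcal F$, then $\mathcal C\subseteq\mathcal F$.*

*Then every group in $\mathcal C$ is trivial.*

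The strategy of simplifying groups by successive set stabilisers is Babai's [3]. Using CFSG and a reduction to primitive groups, he shows that no simple group is hidden. We need only the following weaker statement, because Lemma 3.4 will dispose of any exceptions.

**Lemma 3.2.** *Only finitely many nonabelian simple groups are hidden, up to isomorphism.*

*Proof.* Let $P,\Omega,\varphi$ witness that $Q$ is hidden, with $|\Omega|$ minimal. If two normal subgroups of a group map onto $Q$, so does their intersection, since it contains their commutator. Hence, among finitely many normal subgroups with trivial intersection, one has trivial image in $Q$.

Apply this to the kernels of $P$ on its orbits. Then $\varphi$ factors through the action on one orbit, and that action is again a witness. So $P$ is transitive.

Suppose $P$ has a nontrivial block system, and let $M$ be the kernel of the action on blocks. If $\varphi(M)=1$, the action on blocks is a smaller witness. Hence $\varphi(M)=Q$, and so $\varphi(M_{(B)})=1$ for some block $B$. Since $[P_{(B)},M]\le M_{(B)}$, the group $\varphi(P_{(B)})$ is central in $Q$, and is therefore trivial. Thus $\varphi|_{P_B}$ factors through $(P_B)^B$. For nonempty $Y\subseteq B$ we have $P_Y\le P_B$, so $(P_B)^B$ is a smaller witness. This contradiction shows that $P$ is primitive.

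If $P\ge\mathrm{Alt}(\Omega)$, then $P=\mathrm{Alt}(\Omega)$ and $\varphi$ is an isomorphism, so a point stabiliser does not map onto $Q$. Thus $P\not\ge\mathrm{Alt}(\Omega)$, and Corollary 2.2 gives $|\Omega|<n(1)$. This bounds $|Q|$. ∎

Results of the next kind are due to Babai [3] and Sabatini [15]. We include a proof of the form we need.

**Lemma 3.3.** *Let $\mathcal C$ be closed under subgroups and homomorphic images, and contain only finitely many alternating groups. Then there is $b$ such that every permutation group in $\mathcal C$ has a set stabiliser whose orbits have length at most $b$.*

*Proof.* Enlarge the numbers $n(k)$ so that Corollary 2.2 applies to every primitive group in $\mathcal C$ of degree at least $n(k)$. Fix $k=\max(3,n(1))$.

We first show, by induction on the degree, that every permutation group $P$ in $\mathcal C$ has an asymmetric colouring with colours from $\{1,\dots,k\}$. Treating orbits separately, assume that $P$ is transitive of degree at least two. Let $B$ be a minimal block of size at least two. The primitive group $(P_B)^B$ has an asymmetric colouring using exactly $r$ colours, where $r=|B|$ if $|B|<k$, and $r=2$ otherwise. Since $2\le r<k$, there are distinct $r$-subsets $R_1,\dots,R_k$ of $\{1,\dots,k\}$.

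By induction, the action on the translates of $B$ has an asymmetric $k$-colouring. Colour the points of each block of colour $i$ asymmetrically, using exactly the colours in $R_i$. An element preserving the result fixes each block, and hence each point.

Now put $b=k\,n(k)$. To prove the lemma, we may assume that $P$ is transitive of degree greater than $k$. Choose a block $B$ minimal subject to $|B|>k$, and a maximal block $B'\subsetneq B$. Then $|B'|\le k$, and $P_B$ acts primitively on the $t$ translates of $B'$ inside $B$.

There are subsets $Y_1,\dots,Y_k$ of $B$, of different sizes, whose stabilisers in $P_B$ have orbits of length at most $b$ on $B$. Indeed, if $t<n(k)$, then $|B|\le b$ and any subsets of different sizes will do. Otherwise, take the unions of translates of $B'$ supplied by Corollary 2.2.

Choose an asymmetric $k$-colouring for the action on the translates of $B$. Place a translate of $Y_i$ in each block of colour $i$, and let $Y$ be the union. Then $P_Y$ fixes every block, and its orbits have length at most $b$. ∎

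**Lemma 3.4.** *Let $Q$ be nonabelian simple of order $m$. Every permutation group $P\cong Q^j$ has a set stabiliser whose composition factors all have order less than $m$.*

*Proof.* Let $\mathcal S$ be the class of groups whose composition factors have order less than $m$. It is closed under subgroups, quotients and extensions. We use induction on $j$, the case $j=0$ being trivial. Treating orbits separately, assume that $P$ is transitive.

Let $Q_1$ be a simple direct factor of $P$. Its orbits form a block system, with block size $d\ge5$. The kernel of the action on these blocks has the form $M=Q_1\times M'$. By induction, some set $\mathcal Y$ of blocks has its stabiliser in $P/M$ belonging to $\mathcal S$.

On a block $B$, the group $M'$ centralises the transitive group $Q_1$, so it induces a semiregular group. Thus $|M^B|\le md$, and point stabilisers in $M^B$ have order at most $m$. A nontrivial point stabiliser moves some other point. Hence there is a two-element set $E_B\subseteq B$ whose pointwise stabiliser in $M^B$ has order less than $m$. Its setwise stabiliser lies in $\mathcal S$.

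Define $Y$ by $Y\cap B=E_B$ for $B\in\mathcal Y$, and $Y\cap B=B\setminus E_B$ otherwise. Since $d-2\ne2$, the group $P_Y$ preserves $\mathcal Y$, so $P_Y/M_Y\in\mathcal S$. Also $M_Y$ embeds in $\prod_B(M^B)_{E_B}\in\mathcal S$. Therefore $P_Y\in\mathcal S$. ∎

*Proof of Theorem 3.1.* Let $\mathcal V_m$ be the pseudovariety generated by the groups of order at most $m$. By (H1) and Lemmas 3.2 and 3.3, there is $b$ such that every permutation group in $\mathcal C$ has a set stabiliser in $\mathcal V_{b!}$. By (H2),
$$\mathcal C\subseteq\mathcal V_{b!}. \tag{2}$$

For pseudovarieties $\mathcal A,\mathcal B$, let $\mathcal A*\mathcal B$ consist of the groups having a normal subgroup in $\mathcal A$ with quotient in $\mathcal B$. This is a pseudovariety containing both. We have
$$(\mathcal A*\mathcal B)*\mathcal F\subseteq\mathcal A*(\mathcal B*\mathcal F),$$
because the smallest normal subgroup of a group with quotient in $\mathcal B$ is characteristic.

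Call $\mathcal A$ *removable* if, for every pseudovariety $\mathcal F$, the inclusion $\mathcal C\subseteq\mathcal A*\mathcal F$ implies $\mathcal C\subseteq\mathcal F$. Removability passes to smaller pseudovarieties and to $*$-products. Moreover:

**(R)** *If $\mathcal B$ is removable and every permutation group in $\mathcal A$ has a set stabiliser in $\mathcal B$, then $\mathcal A$ is removable.*

To see this, suppose $\mathcal C\subseteq\mathcal A*\mathcal F$, and let $P$ be a permutation group in $\mathcal C$. Take $N\trianglelefteq P$ with $N\in\mathcal A$ and $P/N\in\mathcal F$, and choose $Y$ with $N_Y\in\mathcal B$. Then $P_Y\in\mathcal B*\mathcal F$. By (H2), $\mathcal C\subseteq\mathcal B*\mathcal F$, so $\mathcal C\subseteq\mathcal F$.

We show by induction that every $\mathcal V_m$ is removable. This is clear for $m=1$. Let $m>1$. There are finitely many groups of order $m$, so it suffices to show that the pseudovariety $\langle Q\rangle$ generated by any one such group $Q$ is removable. Put $\mathcal B=\mathcal V_{m-1}*\mathcal V_{m-1}$, which is removable by induction.

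* If $Q$ is not simple, then $\langle Q\rangle\subseteq\mathcal B$.
* If $Q$ is abelian, apply (R). In an abelian permutation group, a set containing one point from each orbit has trivial stabiliser.
* Suppose $Q$ is nonabelian simple. A permutation group $P\in\langle Q\rangle$ is a quotient of some $H\le Q^r$. Let $M$ be the kernel of the projection of $H$ to those coordinates in which its image is proper. Then $H/M\in\mathcal V_{m-1}$. Each coordinate projection of $M$ is normal in $Q$, so $M$ is a subdirect product of copies of $Q$, and hence a direct power of $Q$. Its image $N$ in $P$ is also a direct power of $Q$, and $P/N\in\mathcal V_{m-1}$. By Lemma 3.4, some $N_Y$ projects to a proper subgroup of every simple factor of $N$. So $N_Y\in\mathcal V_{m-1}$ and $P_Y\in\mathcal B$. Apply (R).

This completes the induction. Taking $\mathcal F=\mathcal V_1$ in (2) now gives $\mathcal C\subseteq\mathcal V_1$. ∎

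## 4. Stabilisers of generic colourings

For $U\le\mathrm{Sym}(X)$, let $F(U)$ be the union of the finite $U$-orbits. If $W\le U$, then $F(U)\subseteq F(W)$, with equality when the index is finite. In particular,
$$W\le U\ \text{ and }\ z\in F(W)\quad\Longrightarrow\quad F(U_z)\subseteq F(W_z)=F(W). \tag{3}$$

Say that a permutation $g$ *imitates* $U$ if there is a finite set $D$ such that
$$gY\in\{uY:u\in U\}\qquad\text{for every finite }Y\subseteq F(U)\setminus D.$$
Call a closed group $G$ *blind* if every element of $G$ imitates every open subgroup of $G$.

**Lemma 4.1.** *Suppose $g_1,\dots,g_k$ imitate $U$, and put $V=\langle U,g_1,\dots,g_k\rangle$. There is a $V$-invariant set $B$, cofinite in $F(U)$, on whose finite subsets $U$ and $V$ have the same orbits. In particular, $B\subseteq F(V)$, and $V=UV_Y$ for every finite $Y\subseteq B$.*

*Proof.* Obtain $B$ from $F(U)$ by deleting the finitely many $U$-orbits that meet the exceptional sets of the $g_i$. Each $U$-orbit of finite subsets of $B$ is finite. Each $g_i$ maps it into itself, and hence onto itself. ∎

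Fix the lists $L(x)$, and put $\mathcal L=\prod_xL(x)$. We identify the countably many colours with distinct real numbers.

The next proof breaks a whole coset at once. Lehner [11] does this using orbits on points. We use orbits on finite sets.

**Proposition 4.2.** *Every closed $G\le\mathrm{Sym}(X)$ has a closed blind subgroup $N$ such that $G_c\le N$ for comeagre many $c\in\mathcal L$.*

*Proof.* Consider all closed subgroups $H\le G$ such that $G_c\le H$ for comeagre many $c$. By second countability, their intersection $N$ equals the intersection of countably many of them. So $N$ is the smallest such subgroup.

Let $U$ be an open subgroup of $N$, and let $K$ be the set of elements of $N$ that imitate $U$. By Lemma 4.1, $K$ is a subgroup. It contains $U$, so it is closed. We must show that $K=N$.

Fix $g\in N\setminus K$. For finite $Y\subseteq F(U)$, let $\mathcal O_Y=\{uY:u\in U\}$, which is finite, and define
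$$p_Y(c)=\sum_{Z\in\mathcal O_Y}\ \prod_{x\in Z}c(x)\;-\;\sum_{Z\in\mathcal O_Y}\ \prod_{x\in gZ}c(x).$$
If $gu$ preserves $c$ for some $u\in U$, then $p_Y(c)=0$, since $u$ permutes $\mathcal O_Y$. Thus every colouring preserved by an element of $gU$ lies in the closed set
$$C_g=\{c\in\mathcal L:p_Y(c)=0\text{ for all finite }Y\subseteq F(U)\}.$$

We claim that $C_g$ is nowhere dense. Let $E\subseteq X$ be finite, and let $D$ be the union of the finite $U$-orbits meeting $E\cup g^{-1}E$. Since $g\notin K$, there is a finite $Y\subseteq F(U)\setminus D$ with $gY\notin\mathcal O_Y$. Then $p_Y$ is a nonzero multilinear polynomial involving no variable $c(x)$ with $x\in E$. A nonzero multilinear polynomial cannot vanish on a product of two-element sets. Hence every choice of colours on $E$ extends to a colouring outside $C_g$. This proves the claim.

The open subgroup $U$ has countably many cosets in $N$. It follows that $G_c\le K$ for comeagre many $c$. By minimality, $K=N$. ∎

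## 5. Groups that do not involve $S_\infty$

The following lemma is the only place where non-involvement is used directly. Its proof adapts the disjoint amalgamation argument of Hjorth and of Baldwin, Friedman, Koerwien and Laskowski, as described in [1].

**Lemma 5.1.** *Let $G$ be a closed group that does not involve $S_\infty$, and let $O$ be an infinite $G$-orbit. Then $F(W)\cap O$ is infinite for some open subgroup $W\le G$.*

*Proof.* Suppose not. Call a finite set $S\subseteq X$ *full* if $F(G_{(S)})\cap O\subseteq S$. The empty set is full, and translates of full sets are full. Every finite set $S_0$ lies in a full set, namely $S=S_0\cup(F(G_{(S_0)})\cap O)$. Indeed, $S$ is finite and $G_{(S)}$ has finite index in $G_{(S_0)}$.

There is a function $f:O\to\mathbb N$ with the following property:

> For every full $S$, every finite $T\subseteq O\setminus S$ and every $e:T\to\mathbb N$, some $u\in G_{(S)}$ satisfies $f(ut)=e(t)$ for all $t\in T$.

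To construct $f$, meet these countably many requirements one at a time. At each step, use (F3) to move $T$ off the finite set on which $f$ is already defined. At the end, extend $f$ arbitrarily to $O$.

The function $f$ is onto. The elements of $G$ that permute its fibres form a closed subgroup $H$, and the action on fibres is a continuous homomorphism $H\to S_\infty$. We show that it is surjective, which is a contradiction.

Fix $\sigma\in S_\infty$. A *$\sigma$-pair* $(S,h)$ consists of a full set $S$ and an element $h\in G$ with $f(hx)=\sigma f(x)$ for all $x\in S\cap O$. Given such a pair and a full set $S'\supseteq S$, apply the displayed property to $hS$ and $h((S'\setminus S)\cap O)$. This gives $u\in G_{(hS)}$ such that $(S',uh)$ is a $\sigma$-pair. So the partial map $h|_S$ can be extended to include any given point in its domain.

Since $(hS,h^{-1})$ is a $\sigma^{-1}$-pair, we can likewise include any given point in the range. Start from $(\emptyset,1)$ and alternate these steps. The union of the partial maps is a permutation of $X$, which lies in $G$ because $G$ is closed. It belongs to $H$ and induces $\sigma$. ∎

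**For the rest of this section, $G$ is closed and blind, and does not involve $S_\infty$.** Open subgroups of $G$ are closed, so Lemma 5.1 applies to them.

The next lemma is our substitute for local compactness.

**Lemma 5.2.** *Let $U\le G$ be open, and let $T$ be a finite set disjoint from $F(U)$. There is an open subgroup $W\le U$ such that, for every finite $D$, some $u\in U$ satisfies*
$$uT\subseteq F(W)\setminus D.$$
*The same then holds for every open subgroup of $W$.*

*Proof.* The last assertion holds because shrinking $W$ enlarges $F(W)$. For the first, use induction on $|T|$, for all $U$ simultaneously. The case $T=\emptyset$ is trivial.

Choose $t\in T$ for which $T_0=T\cap F(U_t)$ has least size. Note that $t\in T_0$. If $t'\in T_0$, then $F(U_{t'})\subseteq F(U_t)$ by (3). Minimality gives $T\cap F(U_{t'})=T_0$, and so $t\in F(U_{t'})$. Consequently,
$$\{ut:u\in U,\ ut'=d\}\ \text{ is finite for all }t'\in T_0,\ d\in X. \tag{4}$$

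By Lemma 5.1, there is an open $W_0\le U$ with $F(W_0)\cap Ut$ infinite. Apply the induction hypothesis to $U_t$ and $T_1=T\setminus T_0$, obtaining $W_1\le U_t$. Put $W=W_0\cap W_1$.

Let $D$ be finite. By (4), we can choose $z=ut\in F(W_0)$, with $u\in U$, such that every element of $U$ mapping $t$ to $z$ moves $T_0$ off $D$. Using (3), we obtain for every $v\in U_t$
$$uvT_0\subseteq F(U_z)\setminus D\subseteq F(W_0)\setminus D.$$

Since $u$ imitates $W_1$, it maps all but finitely many points of $F(W_1)$ into $F(W_1)\setminus D$. By the choice of $W_1$, some $v\in U_t$ moves $T_1$ into $F(W_1)$ and off these exceptional points. Then $uvT\subseteq F(W)\setminus D$. ∎

**Lemma 5.3.** *Suppose also that $G$ has infinite motion. For every open $U\le G$ and every finite $D$, there is a finite $T\subseteq X\setminus D$ with $G_{(T)}\le U$.*

*Proof.* Choose a finite $T_0\subseteq X\setminus D$ for which $E=D\setminus F(G_{(T_0)})$ has least size. We first show that $E=\emptyset$.

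Put $V=G_{(T_0\cup(D\setminus E))}$. If $S$ is finite and disjoint from $E$, then $V_{(S)}$ has finite index in $G_{(T_0\cup(S\setminus D))}$. Minimality therefore gives $E\cap F(V_{(S)})=\emptyset$. Conjugating, we obtain for all $v\in V$ and all finite $S$
$$vE\cap S=\emptyset\quad\Longrightarrow\quad vE\cap F(V_{(S)})=\emptyset. \tag{5}$$
In particular, $E\cap F(V)=\emptyset$. Apply Lemma 5.2 to $V$ and $E$, and shrink the resulting subgroup to one of the form $V_{(S)}$ with $S$ finite. Then $vE\subseteq F(V_{(S)})\setminus S$ for some $v\in V$. By (5), $E=\emptyset$.

We finish with a compactness argument, as in [11, Lemma 6]. Take finite sets $T_0\subseteq T_1\subseteq\cdots$ with union $X\setminus D$. If the lemma fails, choose $g_n\in G_{(T_n)}\setminus U$ for each $n$. Every point of $D$ has a finite $G_{(T_0)}$-orbit, so after passing to a subsequence the $g_n$ agree on $D$. Each point outside $D$ is eventually fixed, so their common restriction permutes $D$.

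Thus $g_n$ converges to a permutation supported in $D$. This permutation lies in $G$, and so is the identity by infinite motion. Hence $g_n\in U$ for large $n$, a contradiction. ∎

## 6. Proof of Theorem A

**Proposition 6.1.** *A closed blind group $G$ with infinite motion that does not involve $S_\infty$ is trivial.*

*Proof.* Let $\mathcal C$ be the class of finite groups isomorphic to $V/U$, where $U\trianglelefteq V$ are open subgroups of $G$. This class is closed under subgroups and homomorphic images. It contains $V^\Omega$ whenever $V$ is open and $\Omega$ is a finite $V$-invariant set. We shall verify the hypotheses of Theorem 3.1.

Fix open subgroups $U\trianglelefteq V$ with $V/U$ finite. Say that a subgroup $H\le V$ *covers* if $UH=V$.

**Step 1.** *There is a finite $V$-invariant set $\Omega_1$ such that:*

* **(a)** *$V_Y$ covers for every $Y\subseteq\Omega_1$;*
* **(b)** *every open covering subgroup $V_1\le V$ has an open subgroup $V_2$, with a finite $V_2$-invariant set $\Omega_2$, such that $(V_2)_Y$ covers for every $Y\subseteq\Omega_2$, and $G_{(\Omega_1\cup\Omega_2)}\le U$.*

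The group $V$ is generated by $U$ and finitely many elements, all of which imitate $U$. Let $B_1$ be the set given by Lemma 4.1. It is cofinite in $F(U)=F(V)$. By Lemma 5.3, there is a finite set $T$, disjoint from $F(V)\setminus B_1$, with $G_{(T)}\le U$. Let $\Omega_1$ be the union of the finite $V$-orbits meeting $T$. Then $\Omega_1\subseteq B_1$, which gives (a).

For (b), apply Lemma 5.2 to $V$ and $T'=T\setminus F(V)$. Shrink the resulting subgroup $W$ so that $W\le U\cap V_1$. Let $V_2$ be generated by $W$ and a finite set of representatives for $V/U$ chosen in $V_1$. Lemma 4.1, applied to $W$ and $V_2$, gives a set $B_2$ cofinite in $F(W)$.

By the choice of $W$, there is $v\in V$ with $vT'\subseteq B_2$. Let $\Omega_2$ be the union of the $V_2$-orbits meeting $vT'$. This is a finite subset of $B_2$. For $Y\subseteq\Omega_2$,
$$U(V_2)_Y=UW(V_2)_Y=UV_2=V.$$
Finally, $vT\subseteq\Omega_1\cup\Omega_2$, so
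$$G_{(\Omega_1\cup\Omega_2)}\le vG_{(T)}v^{-1}\le vUv^{-1}=U.$$

**Step 2.** *The class $\mathcal C$ satisfies* (H1) *and* (H2).

Suppose $V/U$ is nonabelian simple, and put $V_1=V_{(\Omega_1)}\trianglelefteq V$. If $V_1\le U$, then by (a) the map $V^{\Omega_1}\to V/U$ shows that $V/U$ is hidden. Otherwise $V_1$ covers, by simplicity. Take $V_2$ and $\Omega_2$ from (b). Since $V_2$ fixes $\Omega_1$ pointwise, $(V_2)_{(\Omega_2)}\le U$. The resulting map $V_2^{\Omega_2}\to V/U$ shows that $V/U$ is hidden. This proves (H1).

Now let $V/U$ be arbitrary, and let $\mathcal F$ be a pseudovariety as in (H2). Choose $Y_1\subseteq\Omega_1$ such that $V_1=V_{Y_1}$ induces on $\Omega_1$ a group in $\mathcal F$. By (a), $V_1$ covers, so (b) supplies $V_2$ and $\Omega_2$. Choose $Y_2\subseteq\Omega_2$ such that $H=(V_2)_{Y_2}$ induces on $\Omega_2$ a group in $\mathcal F$.

The group $H^{\Omega_1\cup\Omega_2}$ embeds in $V_1^{\Omega_1}\times H^{\Omega_2}$, so it lies in $\mathcal F$. By (b), it maps onto $V/U$. Hence $V/U\in\mathcal F$, which proves (H2).

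**Step 3.** *The group $G$ is trivial.*

By Theorem 3.1, every group in $\mathcal C$ is trivial. So every open subgroup $W$ fixes $F(W)$ pointwise. By blindness, each element of $G$ moves only finitely many points of each such set $F(W)$.

Let $g\in G$ and $x\in X$, and put $U=G_x$. By Lemma 5.3, there is a finite set $T$, disjoint from $F(U)\cap\operatorname{supp}g$, with $G_{(T)}\le U$. Apply Lemma 5.2 to $U$ and $T\setminus F(U)$, obtaining $W$. Since $F(W)\cap\operatorname{supp}g$ is finite, some $u\in U$ satisfies
$$u(T\setminus F(U))\subseteq F(W)\setminus\operatorname{supp}g.$$
Both $u$ and $g$ fix $T\cap F(U)$ pointwise. Therefore $g$ fixes $uT$ pointwise, and
$$g\in uG_{(T)}u^{-1}\le U=G_x.$$
As $x$ was arbitrary, $g=1$. ∎

*Proof of Theorem A.* Let $N\le G$ be the closed blind subgroup given by Proposition 4.2. It has infinite motion and does not involve $S_\infty$, so it is trivial by Proposition 6.1. Hence $G_c=1$ for comeagre many $c\in\mathcal L$.

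It remains to find inequivalent colourings. There is an open $W\le G$ with $F(W)$ infinite: take $W=G$ if all orbits are finite, and use Lemma 5.1 otherwise. If $c=d\circ h$ with $h\in gW$, then
$$\sum_{x\in O}c(x)=\sum_{x\in gO}d(x)\qquad\text{for every finite }W\text{-orbit }O.$$
For fixed $g$, these equations define a closed subset of $\mathcal L^2$. It is nowhere dense, since changing $c$ at any one point of the infinite set $F(W)$ violates an equation.

There are countably many cosets $gW$. So the pairs of inequivalent asymmetric colourings form a comeagre subset of $\mathcal L^2$, and (F4) completes the proof. ∎

## 7. Category cannot be replaced by measure

Under the hypotheses of Theorem A, a uniformly random 2-colouring may almost surely fail to be asymmetric, even if $G$ is compact and abelian.

Let $\mathbb T$ be the rooted tree in which every vertex has three children. Let $G$ be the group of functions $a:\mathbb T\to\mathbb F_2$ whose value at each vertex is the sum of the values at its children. It acts on $\mathbb T\times\mathbb F_2$ by $(v,i)\mapsto(v,i+a(v))$. This group is compact. It has infinite motion, because a vertex with value $1$ has a child with value $1$.

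Colour the points independently and uniformly with two colours. Call $v$ *open* if $(v,0)$ and $(v,1)$ have the same colour. Vertices are independently open with probability $1/2$. Since $3/2>1$, each vertex starts an infinite descending path of open vertices with the same positive probability.

By independence in disjoint subtrees, almost surely some vertex has two children that both start such paths. The indicator function of the union of these two paths is a nonidentity element of $G$ preserving the colouring.
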